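\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bits}{\{0,1\}}

\title{A structure theorem for Boolean functions through two-point restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Boolean function on an arbitrary product probability space is close to a pseudo-junta whenever its random restrictions to two points per coordinate are close to ordinary juntas. The loss in size is polynomial, and the loss in the error is an optimal factor of $2$. For a weighted notion of size the condition is also necessary. The approximating function is the original function with the unselected coordinates frozen at a fixed point. As a consequence, junta theorems on the uniform cube carry over to all product spaces.

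For total influence $I$ and error $\epsilon$ we obtain pseudo-juntas of size $Ie^{O(I/\epsilon)}$, with no lower bound on $I$, and we show that this is optimal. These results improve Hatami's structure theorem. They also go beyond the recent theorems of Filmus and Minzer for the $p$-biased cube.
\end{abstract}

\maketitle

\noindent{\sc Keywords:} influence, threshold, pseudo-junta, Boolean function.

\section{Introduction}\label{sec:intro}

The total influence of a Boolean function records how often its value changes when one variable is resampled. For an increasing property of a random set, the formula of Margulis~\cite{Mar} and Russo~\cite{Rus} relates it to the rate at which the probability of the property grows. A description of the functions with small total influence is therefore a description of coarse thresholds.

On the uniform cube such a description was found by Friedgut~\cite{Fri98}, building on the work of Kahn, Kalai and Linial~\cite{KKL}. These functions are close to \emph{juntas}, that is, to functions of few coordinates. Many other junta theorems are now known there. Some have weaker hypotheses~\cite{Bou02,KKO,EKLM}, and some give much better bounds for special classes of functions~\cite{DS}.

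When the underlying space has atoms of small measure, the relevant coordinates have to vary with the input. Friedgut~\cite{Fri99} treated graph properties, and Bourgain~\cite{Bou99} proved a partial result without symmetry. Hatami~\cite{Hat} then introduced pseudo-juntas and proved a structure theorem on every product space. Liu and Meng~\cite{LM} recently used it to settle Friedgut's conjecture on increasing properties. Filmus and Minzer~\cite{FM} obtained optimal bounds on the $p$-biased cube, as well as a $p$-biased version of Bourgain's tail theorem.

The aim of this article is to replace the assumption on the total influence by a condition that is necessary and sufficient, up to a polynomial change in the size. The condition refers only to juntas on the uniform cube.

\subsection{Notations and definitions}

Throughout, $X$ is a probability space and $X^n$ carries the product measure. All functions are measurable, and Boolean functions take values in $\bits$. We write $[n]=\{1,\ldots,n\}$ and $x_S=(x_i:i\in S)$. A function on $X^S$ is also regarded as a function on $X^n$. The symbol $1_{[P]}$ is the indicator of the statement $P$, and $1_S\in\bits^n$ is the indicator vector of $S\subseteq[n]$. Implicit constants are absolute unless a subscript is shown.

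Let $x,y\in X^n$ be independent, and let $x^{(i)}$ be $x$ with $x_i$ replaced by $y_i$. For $f:X^n\to\bits$, the \emph{influences} and the \emph{total influence} are
\[
I_f(i):=\Pr[f(x)\ne f(x^{(i)})],\qquad I_f:=\sum_{i=1}^nI_f(i).
\]
The \emph{$p$-biased cube} is $\bits^n$ with the measure $\mu_p^n$, where $\mu_p(\{1\})=p$.

The letter $z$ always denotes a uniform point of $\bits^n$. A function $\phi$ of $z$ has the Fourier expansion $\phi=\sum_S\widehat\phi(S)\chi_S$, where $\chi_S(z)=(-1)^{\sum_{i\in S}z_i}$. We put $\Delta_i\phi(z):=\phi(z)-\phi(z\oplus1_{\{i\}})$, so that $\|\Delta_i\phi\|_2^2=4\sum_{S\ni i}\widehat\phi(S)^2$. An \emph{$M$-junta} is a Boolean function that depends on at most $M$ coordinates.

Let $[x,y]_z\in X^n$ have $i$-th coordinate $x_i$ if $z_i=0$, and $y_i$ if $z_i=1$. The \emph{two-point restriction} of $f$ to $(x,y)$ is
\[
f_{x,y}(z):=f([x,y]_z).
\]
For $t\in\bits^n$, the \emph{swap} $\sigma_t(x,y):=([x,y]_t,[y,x]_t)$ preserves the measure on $X^n\times X^n$, and
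\begin{equation}\label{eq:swap}
f_{\sigma_t(x,y)}(z)=f_{x,y}(z\oplus t).
\end{equation}
In particular $[x,y]_z$ has the same distribution as $x$, and
\begin{equation}\label{eq:avgInf}
\int\|\Delta_if_{x,y}\|_2^2\,dx\,dy=I_f(i).
\end{equation}

\section{Main results}\label{sec:main}

We recall Hatami's definition. A \emph{collection} on $X^n$ is a family $\cJ=\{J_S\}_{S\subseteq[n]}$ of functions $J_S:X^S\to\bits$. It selects the coordinates
\[
J_\cJ(x):=\bigcup_{S:\,J_S(x)=1}S.
\]
Let $\cF_\cJ$ be the $\sigma$-algebra generated by the map $x\mapsto(J_\cJ(x),x_{J_\cJ(x)})$. An $\cF_\cJ$-measurable Boolean function $h$ is an \emph{$L$-pseudo-junta} if $\int|J_\cJ|\le L$. Every such $h$ satisfies
\begin{equation}\label{eq:local}
a_B=a'_B\ \text{ and }\ J_\cJ(a)\cup J_\cJ(a')\subseteq B\quad\Longrightarrow\quad h(a)=h(a').
\end{equation}
Indeed, under these assumptions every $J_S$ takes the same value at $a$ and at $a'$.

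\begin{theorem}[Hatami~\cite{Hat}, as stated in the 2010 preprint]\label{thm:Hatami}
Every $f:X^n\to\bits$ is within $L_1$ distance $\epsilon$ of an $e^{10^{15}\epsilon^{-3}\lceil I_f\rceil^3}$-pseudo-junta.
\end{theorem}

For the $p$-biased cube Hatami obtained the bound $\exp(O(\epsilon^{-2}\lceil I_f\rceil^2))$. Chattopadhyay and Gurumukhani~\cite{CG} asked whether $\exp(O_\epsilon(I_f))$ is possible. Their question was prompted by Friedgut's use of the junta theorem to find influential coalitions in $[0,1]^n$~\cite{Fri26}.

The strongest result known to us is the following. A \emph{positive decision list} of width $L$ outputs the label of the first satisfied conjunction in a fixed list of conjunctions, each consisting of at most $L$ unnegated variables.

\begin{theorem}[Filmus and Minzer~\cite{FM}]\label{thm:FM}
Let $p\le\frac12$ and $K\ge1$. Every Boolean function on the $p$-biased cube with $I_f\le K$ is within distance $\epsilon$ of a positive decision list of width $2^{O(K/\epsilon)}$. If $f$ is increasing, the list can be taken to be a monotone DNF.
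\end{theorem}

Their proof also gives a pseudo-junta of that size. They remark, omitting the details, that a similar statement holds on more general product domains.

All of these results start from a bound on the degrees in the spectrum of $f$, and lose exponentially in that bound. We measure $f$ by a different parameter.

\begin{definition}\label{def:delta}
For $f:X^n\to\bits$ and $M>0$, let
\[
\delta_M(f):=\int\min_{\psi\text{ an $M$-junta}}\Pr_z[f_{x,y}(z)\ne\psi(z)]\,dx\,dy .
\]
The \emph{arity} of a collection $\cJ$ is the largest $|S|$ with $J_S\not\equiv0$, or $0$ if there is no such $S$. Its \emph{weight} is
\[
w(\cJ):=\sum_{S\subseteq[n]}|S|\,2^{|S|}\int J_S .
\]
A \emph{pseudo-junta of weight $W$} is an $\cF_\cJ$-measurable Boolean function with $w(\cJ)\le W$.
\end{definition}

Since $\int|J_\cJ|\le w(\cJ)$, a pseudo-junta of weight $W$ is a $W$-pseudo-junta. The next example shows that the weight extends the usual size of a junta.

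\begin{example}\label{ex:uniform}
On any space, a function of the coordinates in $A$ is a pseudo-junta of weight $2|A|$. To see this, take $J_{\{i\}}\equiv1$ for $i\in A$, and let all other $J_S$ vanish. Conversely, on the uniform cube every $J_S\not\equiv0$ has $2^{|S|}\int J_S\ge1$. So by \eqref{eq:local}, a pseudo-junta of weight $W$ on the uniform cube is a $W$-junta.
\end{example}

We start with the easy direction.

\begin{proposition}\label{prop:direct}
If $h$ is a pseudo-junta of weight $W$, then $\delta_M(f)\le\|f-h\|_1+W/M$ for every Boolean $f$ and every $M>0$.
\end{proposition}

\begin{proof}
Let $B(x,y):=\bigcup_zJ_\cJ([x,y]_z)$. By \eqref{eq:local}, $h_{x,y}$ depends only on the coordinates in $B(x,y)$. The value $J_S([x,y]_z)$ depends only on $z_S$, so $\int|B|\le w(\cJ)\le W$. Thus $h_{x,y}$ is an $M$-junta except with probability at most $W/M$. The average distance between $f_{x,y}$ and $h_{x,y}$ is $\|f-h\|_1$.
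\end{proof}

Our main theorem is a converse with polynomial bounds. For a collection $\cJ$ and a point $y\in X^n$, define
\[
f^{\cJ,y}(x):=f\bigl(x_{J_\cJ(x)},\,y_{[n]\setminus J_\cJ(x)}\bigr).
\]
This function is Boolean and $\cF_\cJ$-measurable.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $f:X^n\to\bits$, $M\ge1$ and $0<\epsilon\le\frac12$. There are a point $y\in X^n$ and a collection $\cJ$, of weight at most $(M/\epsilon)^{1500}$ and arity at most $62\log_2(M/\epsilon)$, such that
\[
\|f-f^{\cJ,y}\|_1\le2\delta_M(f)+\epsilon .
\]
\end{theorem}

Let $\mathrm{dist}_W(f)$ be the distance from $f$ to the pseudo-juntas of weight $W$. Proposition~\ref{prop:direct} and Theorem~\ref{thm:main} give, for every Boolean function on every product space,
\[
\delta_{W/\epsilon}(f)\le\mathrm{dist}_W(f)+\epsilon,
\qquad
\mathrm{dist}_{(M/\epsilon)^{1500}}(f)\le2\delta_M(f)+\epsilon .
\]

\begin{example}\label{ex:majority}
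The factor $2$ cannot be lowered. Let $f$ be the majority function on the uniform cube, with $n$ odd and $n\to\infty$. Approximate $f_{x,y}$ by a constant, namely the majority of the coordinates on which $x$ and $y$ agree. By the central limit theorem, the average error tends to $\Pr[G_1(G_1+G_2)<0]=\frac14$, where $G_1,G_2$ are independent standard Gaussians. So $\delta_M(f)\le\frac14+o(1)$. On the other hand, Example~\ref{ex:uniform} shows that $\mathrm{dist}_W(f)=\frac12-o(1)$ for each fixed $W$.
\end{example}

Friedgut's junta theorem gives $\delta_M(f)\le\epsilon$ for some $M=e^{O(I_f/\epsilon)}$. Hence Theorem~\ref{thm:main} reduces the exponent in Theorem~\ref{thm:Hatami} to $O(\lceil I_f\rceil/\epsilon)$; this is the case $q=1$ of Corollary~\ref{cor:transfer}(a) below. A direct argument gives a sharper bound, whose exponent depends only on the ratio $I_f/\epsilon$.

\begin{theorem}[Main Theorem, the case of small total influence]\label{thm:inf}
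Let $f:X^n\to\bits$ and $\epsilon>0$. There are a point $y\in X^n$ and a collection $\cJ$, of arity at most $101I_f/\epsilon$, such that
\[
\|f-f^{\cJ,y}\|_1\le\epsilon
\qquad\text{and}\qquad
\int|J_\cJ|\le w(\cJ)\le I_f\,e^{2000I_f/\epsilon}.
\]
\end{theorem}

\begin{remark}\label{rem:compare}
On the $p$-biased cube with $I_f\ge1$, the order of this bound is due to Filmus and Minzer. Theorem~\ref{thm:inf} adds a proof for arbitrary spaces, the explicit form of the approximating function, and the range $I_f<1$. This range is the relevant one for sparse functions. Suppose that $\int f=\alpha$ and $I_f\le K\alpha\le1$, and ask for error $\epsilon\alpha$. Theorem~\ref{thm:FM} gives the bound $2^{O(1/(\epsilon\alpha))}$, whereas Theorem~\ref{thm:inf} gives $K\alpha e^{2000K/\epsilon}$. We know of no earlier counterpart of Theorem~\ref{thm:main}, even for the $p$-biased cube.
\end{remark}

Theorem~\ref{thm:inf} is sharp at every scale. The example is a biased form of the dual of the tribes function of Ben-Or and Linial~\cite{BL}. Lower bounds for the width in Theorem~\ref{thm:FM} appear in~\cite{FM}.

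\begin{proposition}\label{prop:lower}
Let $0<\epsilon\le\frac1{10}$, and let $m\ge1$ be an integer. There is an increasing function $f$ on a $p$-biased cube, with $I_f\le18\epsilon(m+1)$, such that every $L$-pseudo-junta within distance $\epsilon$ of $f$ has $L\ge\epsilon2^m$.
\end{proposition}

\begin{proof}
Let $N:=2^m$. Choose an integer $b$ so large that $p:=1-N^{-1/b}$ is at most $\min\{\epsilon,1/(2N)\}$. Choose $b_0$ so that $\beta:=1-(1-p)^{b_0}$ lies in $[8\epsilon,9\epsilon]$. Take disjoint blocks $B_0,\ldots,B_N$ of coordinates, with $|B_0|=b_0$ and $|B_j|=b$ for $j\ge1$. Let $f(x)=1$ if and only if $x$ is nonzero on every block. Then
\[
I_f\le2b_0p(1-p)^{b_0-1}+2\beta Nbp(1-p)^b\le2\beta+2\beta\ln N\le18\epsilon(m+1).
\]

Let $\mathcal E_1:=\{f=1\}$. Let $\mathcal E_0$ be the event that $x$ is nonzero on $B_0$ and vanishes on exactly one other block. These events are disjoint, and each has probability at least $\beta(1-1/N)^N\ge2\epsilon$. Draw $x$ conditioned on $\mathcal E_1$, and an independent uniform $j\in[N]$. Obtain $x'$ from $x$ by setting the block $B_j$ to zero. Then $x'$ has the distribution conditioned on $\mathcal E_0$.

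Let $D$ be the set on which $x$ and $x'$ differ. Given $x$, each coordinate lies in $D$ with probability at most $1/N$. Given $x'$, each coordinate lies in $D$ with probability at most $p/(1-1/N)\le1/N$.

Let $h$ be $\cF_\cJ$-measurable, with $\int|J_\cJ|\le L$ and $\|f-h\|_1\le\epsilon$. If $D$ misses both $J_\cJ(x)$ and $J_\cJ(x')$, then $h(x)=h(x')$ by \eqref{eq:local}. In that case $h$ differs from $f$ at $x$ or at $x'$. Hence
\[
1\le\Ex\left[|f-h|(x)+|f-h|(x')+\frac{|J_\cJ(x)|+|J_\cJ(x')|}N\right]\le\frac1{2\epsilon}\left(\epsilon+\frac LN\right),
\]
which gives $L\ge\epsilon N$.
\end{proof}

Thus for $\epsilon\le\frac1{10}$ and $K\ge72\epsilon$, the best possible bound in Hatami's theorem for functions with $I_f\le K$ is $\epsilon\,e^{\Theta(K/\epsilon)}$.

\subsection{Transferring junta theorems}

We use three theorems about a Boolean function $\phi$ on the uniform cube. Let $s(\phi,z)$ be the number of $i$ with $\Delta_i\phi(z)\ne0$, and let $\xi>0$.
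\begin{itemize}
\item[(J1)] Let $\frac12<q\le1$ and $\Ex_zs(\phi,z)^q\le A$. Then $\phi$ is $\xi$-close to a $2^{C_q(A/\xi)^{1/q}}$-junta, where $C_q$ depends only on $q$ (Eldan, Kindler, Lifshitz and Minzer~\cite[Theorem 1.5]{EKLM}). The case $q=1$ is Friedgut's theorem.
\item[(J2)] Let $k\ge1$, $\xi\le1$ and $\sum_{|S|>k}\widehat\phi(S)^2\le\xi/\sqrt k$. Then $\phi$ is $O(\xi)$-close to a $2^{O(k)}\xi^{-O(1)}$-junta (Bourgain~\cite{Bou02}, in the sharp form of Kindler, Kirshner and O'Donnell~\cite{KKO}).
\item[(J3)] Let $\phi$ be a linear threshold function with $\Ex_zs(\phi,z)\le A$, and let $\xi\le\frac12$. Then $\phi$ is $\xi$-close to an $A^2\xi^{-O(1)}$-junta (Diakonikolas and Servedio~\cite{DS}).
\end{itemize}
On a general space, put $s_f(x):=\sum_i\Pr_{y_i}[f(x)\ne f(x^{(i)})]$, so that $\int s_f=I_f$. Let $f=\sum_SF_S$ be the generalized Walsh expansion, which is recalled in Section~\ref{sec:Walsh}.

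\begin{corollary}\label{cor:transfer}
Let $f:X^n\to\bits$ and $0<\epsilon\le\frac12$. In each of the following cases, $f$ is within distance $O(\epsilon)$ of a pseudo-junta of weight $W$.
\begin{itemize}
\item[{\bf(a)}] $\int s_f^q\le A$ with $\frac12<q\le1$, and $W=\epsilon^{-O(1)}\exp(O_q((A/\epsilon)^{1/q}))$.
\item[{\bf(b)}] $\sum_{|S|>k}\|F_S\|_2^2\le\epsilon/\sqrt k$ with $k\ge1$, and $W=2^{O(k)}\epsilon^{-O(1)}$.
\item[{\bf(c)}] $f(x)=1_{[g_1(x_1)+\cdots+g_n(x_n)\ge0]}$ for real functions $g_i$, and $W=((1+I_f)/\epsilon)^{O(1)}$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that $\delta_M(f)=O(\epsilon)$ for some $M$ of the stated order.

(a) We may assume $A>0$. Let $A(x,y):=\Ex_zs(f_{x,y},z)^q$. We have $\int s(f_{x,y},0)\,dy=s_f(x)$. So \eqref{eq:swap} and Jensen's inequality give
\[
\int A(x,y)\,dx\,dy=\int s(f_{x,y},0)^q\,dx\,dy\le\int s_f^q\le A .
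\]
If $A(x,y)=0$, then $f_{x,y}$ is constant. Otherwise apply (J1) to $f_{x,y}$ with $\xi=\epsilon A(x,y)/A$. The resulting junta size is $2^{C_q(A/\epsilon)^{1/q}}$ for every $(x,y)$, and the average error is at most $\epsilon$.

(b) Let $g:=\sum_{|S|\le k}F_S$. Each $g_{x,y}$ has degree at most $k$. Hence
\[
\tau(x,y):=\sum_{|S|>k}\widehat{f_{x,y}}(S)^2\le\|f_{x,y}-g_{x,y}\|_2^2,
\]
and so $\int\tau\le\|f-g\|_2^2\le\epsilon/\sqrt k$. Apply (J2) with $\xi=\max\{\epsilon,\sqrt k\,\tau(x,y)\}$, using a constant function when $\xi>1$. The average of $\xi$ is at most $2\epsilon$.

(c) Every $f_{x,y}$ is a linear threshold function. By \eqref{eq:avgInf}, we have $\Ex_zs(f_{x,y},z)\le(1+I_f)/\epsilon$ except with probability at most $\epsilon$. Apply (J3) with $\xi=\epsilon$.
\end{proof}

For the $p$-biased cube, Part (b) corresponds to the tail theorem of~\cite{FM}; see also~\cite{DFH} for functions that are very close to low degree. Parts (a), for $q<1$, and (c) appear to be new for that cube as well. On the uniform cube, deducing (a) from the tail theorem gives the exponent $2/(2q-1)$ in place of $1/q$; see~\cite{EKLM}. In Part (c) the dependence on $I_f/\epsilon$ is polynomial instead of exponential.

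\subsection{Increasing set properties}

A \emph{monotone DNF} of width $L$ is a disjunction of terms $\bigwedge_{i\in S}x_i$ with $|S|\le L$. The next lemma is the randomized shifting argument of Liu and Meng~\cite{LM}, adapted to our notion of weight.

\begin{lemma}\label{lem:shift}
Let $p\le\frac12$. On the $p$-biased cube, let $f$ be an increasing Boolean function and let $h$ be a pseudo-junta of weight $W$. For every $L>0$ there is a monotone DNF $g$ of width $L$ with $\|f-g\|_1\le\|f-h\|_1+W/L$.
\end{lemma}

\begin{proof}
Draw $c$ from $\mu_p^n$, and set $h_0:=h$. Let $h_i(x)$ be the maximum (if $c_i=0$) or the minimum (if $c_i=1$) of the values of $h_{i-1}$ at $x$ and at $x$ with $x_i$ replaced by $c_i$. By induction, $h_i$ is increasing in the first $i$ coordinates.

The $i$-th step alters only those edges in direction $i$ on which $h_{i-1}$ has the values $(1,0)$. These become $(1,1)$ with probability $1-p$, and $(0,0)$ with probability $p$. If $f$ is constant on such an edge, the expected error there is unchanged. If $f$ has the values $(0,1)$, the error there was already maximal. Thus $\Ex_c\|f-h_n\|_1\le\|f-h\|_1$.

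Let $B:=\bigcup_{a\le x\vee c}J_\cJ(a)$. Let $x^\circ$ agree with $x$ on $B$ and vanish elsewhere. For every $z$, the points $[x,c]_z$ and $[x^\circ,c]_z$ lie below $x\vee c$ and agree on $B$. By \eqref{eq:local}, $h$ takes the same value at both. Now $h_n(x)$ is obtained from the values $h([x,c]_z)$ by a sequence of maxima and minima that depends only on $c$. Hence $h_n(x)=h_n(x^\circ)$.

Let $g$ have as its terms the sets $S$ with $|S|\le L$ and $h_n(1_S)=1$. Then $g\le h_n$, with equality whenever $|B|\le L$. Write $|a|$ for the number of ones in $a$. Since $2(1-p)\ge1$,
\[
\Ex_{x,c}|B|\le\sum_S|S|\sum_{a\in\bits^S:\,J_S(a)=1}(2p)^{|a|}\le\sum_S|S|2^{|S|}\int J_S\le W .
\]
By Markov's inequality, $\Ex_c\|f-g\|_1\le\|f-h\|_1+W/L$. Some choice of $c$ does at least as well.
\end{proof}

\begin{corollary}\label{cor:monotone}
Let $p\le\frac12$ and $0<\epsilon\le\frac12$. Let $f$ be an increasing Boolean function on the $p$-biased cube with $\alpha:=\int f>0$.
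\begin{itemize}
\item[{\bf(a)}] For every $M\ge1$, $f$ is within distance $2\delta_M(f)+2\epsilon$ of a monotone DNF of width $(M/\epsilon)^{1501}$.
\item[{\bf(b)}] $f$ is within distance $\epsilon$ of a monotone DNF of width $e^{5000I_f/\epsilon}$.
\item[{\bf(c)}] There is a set $S$ with $|S|\le e^{5000I_f/(\alpha\epsilon)}$ and $\Ex[f(x)\mid x_S=(1,\ldots,1)]\ge1-\epsilon$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), combine Lemma~\ref{lem:shift} with Theorem~\ref{thm:main}. For (b), combine it with Theorem~\ref{thm:inf} for the error $\epsilon/2$. With $t=I_f/\epsilon$, we then have $W/L\le\epsilon te^{-1000t}\le\epsilon/2$.

For (c) we use the FKG inequality, as in~\cite{Hat}. Let $g$ be given by (b) for the error $\alpha\epsilon$. Put $e_1:=\Pr[f=0,g=1]$ and $e_2:=\Pr[f=1,g=0]$. Since $e_1+e_2\le\alpha\epsilon$, we have $\Pr[g=1]>0$ and
\[
\Pr[f=0\mid g=1]=\frac{e_1}{e_1+\alpha-e_2}\le\epsilon .
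\]
Order the terms of $g$. For some term $S$, the mean of $f$ is at least $1-\epsilon$ conditioned on $S$ being the first satisfied term. Given $x_S=(1,\ldots,1)$, the event that no earlier term is satisfied is decreasing. By FKG, dropping this event from the conditioning does not lower the mean of $f$.
\end{proof}

If $I_f\le K\alpha$, the set in Part (c) has size at most $e^{5000K/\epsilon}$, however small $\alpha$ is.

\subsection{The method}

The coordinates that matter for $f_{x,y}$ are those with large noisy influence. We cover nearly all of them by a collection on the space of pairs $(x,y)$. This collection is invariant under swaps, so exchanging $x$ and $y$ outside the selected set rarely changes the value of $f$. It then remains to fix $y$.

Several ingredients have precedents. Symmetrization enters this subject in~\cite{Bou99}. Random two-point restrictions were used in~\cite{BOW} to bound noise sensitivity on product spaces. Global hypercontractivity is due to Keevash, Lifshitz, Long and Minzer~\cite{KLLM,KLLM2}. Filmus and Minzer~\cite{FM} apply it to the part of a derivative that is not covered by influential sets, which is close to our Step III in Section~\ref{sec:locate}. They also use independent samples, in their case to rewrite the $p$-biased characters as averages of multiples of conjunctions.

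\section{Generalized Walsh expansion}\label{sec:Walsh}

Consider bounded functions on a product of $n$ probability spaces, which need not be identical. Let $E_T$ integrate out the coordinates in $T$. Put $L_i:=\mathrm{id}-E_{\{i\}}$ and $L_S:=\prod_{i\in S}L_i$, and write $S^c:=[n]\setminus S$. The \emph{generalized Walsh expansion}~\cite{Hoe} of $v$ is
\[
v=\sum_SV_S,\qquad V_S:=L_SE_{S^c}v .
\]
It is the unique expansion in which $V_S$ depends only on the coordinates in $S$ and has mean zero in each of them. The $V_S$ are orthogonal, and at every point
\begin{equation}\label{eq:Walsh}
E_{T^c}v=\sum_{S\subseteq T}V_S,\qquad E_{S^c}(L_Sv)^2=\sum_{R\supseteq S}E_{S^c}V_R^2 .
\end{equation}
We write $v^{\le d}:=\sum_{|S|\le d}V_S$ and $v^{>d}:=v-v^{\le d}$. For Boolean $f$ we have $I_f=2\sum_S|S|\|F_S\|_2^2\ge2\,\mathrm{Var}(f)$.

The next two lemmas are forms of global hypercontractivity~\cite{KLLM,KLLM2}. We include the proofs in order to cover arbitrary spaces with explicit constants. Let $\Gamma:=\prod_i(E_{\{i\}}+\frac12L_i)$, so that $\Gamma v=\sum_S2^{-|S|}V_S$.

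\begin{lemma}\label{lem:four}
Every bounded $v:Y^n\to\mathbb R$ satisfies
\[
\|\Gamma v\|_4^4\le\sum_S\int\bigl(E_{S^c}(L_Sv)^2\bigr)^2 .
\]
\end{lemma}

\begin{proof}
We allow $v$ to depend on one more variable, taken from a probability space $Z$. In this proof $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the norm and inner product of $L_2(Z)$. We show by induction on $n$, for all $Z$, that
\[
\int|\Gamma v|^4\le\sum_S\int\bigl(E_{S^c}|L_Sv|^2\bigr)^2 .
\]

For $n=1$, write $v=a+b$ with $a=E_{\{1\}}v$ and $b=L_1v$. Then $|a+b/2|^2=|a|^2+\langle a,b\rangle+|b|^2/4$. Square this and integrate, using $\int\langle a,b\rangle=0$ and $|a||b|^3\le|a|^2|b|^2+|b|^4/4$. We get
\[
\int|\Gamma v|^4\le|a|^4+2|a|^2\int|b|^2+\frac3{16}\int|b|^4\le\left(\int|v|^2\right)^2+\int|L_1v|^4 .
\]

For $n>1$, let $\Gamma'$ be the operator $\Gamma$ on the first $n-1$ coordinates. The case $n=1$, applied in the last coordinate, gives
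\[
\int|\Gamma v|^4\le\int\bigl(E_{\{n\}}|\Gamma'v|^2\bigr)^2+\int|\Gamma'L_nv|^4 .
\]
Apply the induction hypothesis to the first term, with $Y\times Z$ in place of $Z$. This gives the summands with $n\notin S$. Apply it to the second term for each fixed value of the last coordinate. This gives the summands with $n\in S$.
\end{proof}

\begin{lemma}\label{lem:level}
Let $v:Y^n\to[0,1]$ satisfy $E_{T^c}v\le\lambda$ everywhere, for all $T$ with $|T|\le d$. Then
\[
\|v^{\le d}\|_2^2\le(2^{7d}\lambda)^{1/3}\int v .
\]
\end{lemma}

\begin{proof}
Let $|S|\le d$. We have $L_Sv=\sum_{T\subseteq S}(-1)^{|T|}E_Tv$, and $E_{S^c}(E_Tv)^2\le E_{S^c\cup T}v\le\lambda$ for each $T\subseteq S$. By the triangle inequality, $E_{S^c}(L_Sv)^2\le4^d\lambda$.

Put $g:=\sum_{|R|\le d}2^{|R|}V_R$, so that $\Gamma g=v^{\le d}$. By \eqref{eq:Walsh}, $E_{S^c}(L_Sg)^2\le16^d\lambda$ for $|S|\le d$, and $L_Sg=0$ for $|S|>d$. Also
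\[
\sum_S\|L_Sg\|_2^2=\sum_{|R|\le d}8^{|R|}\|V_R\|_2^2\le8^d\|v^{\le d}\|_2^2 .
\]
Lemma~\ref{lem:four} now gives $\|v^{\le d}\|_4^4\le2^{7d}\lambda\|v^{\le d}\|_2^2$. By H\"older's inequality,
\[
\|v^{\le d}\|_2^8=\left(\int v\,v^{\le d}\right)^4\le\|v^{\le d}\|_4^4\left(\int v\right)^3\le2^{7d}\lambda\|v^{\le d}\|_2^2\left(\int v\right)^3,
\]
and the lemma follows.
\end{proof}

\section{Locating the influential coordinates}\label{sec:locate}

This section is common to both theorems. Let $Y:=X\times X$, and regard $\omega=(x,y)$ as a point of $Y^n$ with coordinates $\omega_j=(x_j,y_j)$. Fix $f:X^n\to\bits$ and $0\le\eta\le\frac13$. The noisy influences of the restriction $f_\omega$, and their average total, are
\begin{equation}\label{eq:u}
u_i(\omega):=4\sum_{S\ni i}(1-\eta)^{|S|-1}\widehat{f_\omega}(S)^2,\qquad K:=\sum_{i=1}^n\int u_i .
\end{equation}
We call a collection on $Y^n$ \emph{symmetric} if each of its functions is invariant under all swaps.

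\begin{proposition}\label{prop:locate}
For every integer $d\ge1$ there is a symmetric collection $\cJ$ on $Y^n$, of arity at most $d+1$ and weight at most $2^{23d}K$, such that
\[
\int\sum_{i\notin J_\cJ(\omega)}u_i(\omega)^2\,d\omega\le2^{1-d/4}K .
\]
\end{proposition}

We prove this in Steps I--III. In Step IV we return from $Y^n$ to $X^n$. Let $u_i=\sum_TU_{i,T}$ be the generalized Walsh expansion of $u_i$ on $Y^n$.

\subsection{Step I: High frequencies}

The functions $u_i$ are close to low degree even when $f$ is not.

\begin{lemma}\label{lem:smooth}
We have $0\le u_i\le1$ and $\|u_i^{>d}\|_2^2\le(2/3)^d\int u_i$.
\end{lemma}

\begin{proof}
Let $Y'$ be the disjoint union of $X\times X$ and $X$, with masses $\eta$ and $1-\eta$ respectively. Given $\omega$, draw a point $\omega'$ as follows. Set $\omega'_i:=\omega_i$. Independently for each $j\ne i$, let $\omega'_j\in Y'$ be the pair $(x_j,y_j)$ with probability $\eta$, and each of the single points $x_j$ and $y_j$ with probability $(1-\eta)/2$. Thus $\omega'$ lies in the product of $Y$, in position $i$, with $n-1$ copies of $Y'$.

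Reading a single point $a$ as the pair $(a,a)$, define
\[
g(\omega'):=4\widehat{f_{\omega'}}(\{i\})^2\in[0,1].
\]
Let $C$ be the set of positions at which $\omega'$ has a single point. Then $f_{\omega'}$ arises from $f_\omega$ by fixing the variables in $C$ to a uniformly random $\zeta\in\bits^C$. Hence
\[
\widehat{f_{\omega'}}(\{i\})=\sum_{R\subseteq C}\widehat{f_\omega}(R\cup\{i\})\chi_R(\zeta).
\]
Squaring, and averaging over $\zeta$ and $C$, gives $u_i(\omega)=\Ex[g(\omega')\mid\omega]$. In particular $0\le u_i\le1$ and $\int g=\int u_i$.

Equivalently, $u_i$ is obtained from $g$ by applying the following operator $Q$ in each coordinate $j\ne i$. It maps a function $\psi$ on $Y'$, with restrictions $\psi_2$ to $X\times X$ and $\psi_1$ to $X$, to the function
\[
Q\psi(a,b):=\eta\,\psi_2(a,b)+(1-\eta)\frac{\psi_1(a)+\psi_1(b)}2
\]
on $Y$. This operator preserves constants and integrals. Suppose that $\int\psi=0$, and let $s_1^2,s_2^2$ be the variances of $\psi_1,\psi_2$. The triangle inequality and Cauchy--Schwarz give
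\[
\|Q\psi\|_2^2\le\left(\eta s_2+\frac{1-\eta}{\sqrt2}s_1\right)^2\le\frac{1+\eta}2\bigl(\eta s_2^2+(1-\eta)s_1^2\bigr)\le\frac23\|\psi\|_2^2 .
\]

Let $g=\sum_TG_T$ be the generalized Walsh expansion of $g$. Since $Q$ preserves constants and integrals, applying it in all coordinates $j\ne i$ maps $G_T$ to $U_{i,T}$. Applying it one coordinate at a time shows that $\|U_{i,T}\|_2^2\le(2/3)^{|T\setminus\{i\}|}\|G_T\|_2^2$. Summing over $|T|>d$, and using $\|g\|_2^2\le\int g$, completes the proof.
\end{proof}

\subsection{Step II: The collection}

Set $\theta:=2^{-10d}$. Let $J_S(\omega)=1$ if and only if there are $i$ and $T$ with
\[
S=T\cup\{i\},\qquad|T|\le d,\qquad|U_{i,T}(\omega)|\ge\theta .
\]
Then $J_S$ depends only on $\omega_S$, and the arity is at most $d+1$.

By \eqref{eq:swap}, a swap changes only the signs of the Fourier coefficients of $f_\omega$. So $u_i$ is invariant under swaps. Swaps commute with the operators $E_T$, so every $U_{i,T}$ is invariant as well. Thus $\cJ$ is symmetric.

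By Markov's inequality and orthogonality,
\[
\sum_S\int J_S\le\theta^{-2}\sum_i\sum_T\|U_{i,T}\|_2^2=\theta^{-2}\sum_i\|u_i\|_2^2\le2^{20d}K .
\]
Hence $w(\cJ)\le(d+1)2^{d+1}2^{20d}K\le2^{23d}K$.

\subsection{Step III: Bounding the error}

Fix $i$, and let $v:=u_i1_{[i\notin J_\cJ]}$. We claim that $E_{T^c}v\le2^{-9d}$ everywhere, for all $T$ with $|T|\le d$.

Fix $\omega_T$. If $|U_{i,R}(\omega)|\ge\theta$ for some $R\subseteq T$, then $i$ is selected whatever the coordinates outside $T$ are, and so $E_{T^c}v(\omega)=0$. Otherwise \eqref{eq:Walsh} gives
\[
E_{T^c}v(\omega)\le E_{T^c}u_i(\omega)=\sum_{R\subseteq T}U_{i,R}(\omega)\le2^d\theta=2^{-9d}.
\]
This proves the claim.

Lemma~\ref{lem:level} now gives $\|v^{\le d}\|_2^2\le2^{-2d/3}\int u_i$. We also have $\|v\|_2^2\le\|u_i\|_2^2\le\int u_i$. Using Lemma~\ref{lem:smooth} and $\frac23\le2^{-1/2}$, we obtain
\begin{align*}
\int u_i^21_{[i\notin J_\cJ]}=\int vu_i&\le\|v^{\le d}\|_2\|u_i\|_2+\|v\|_2\|u_i^{>d}\|_2\\
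&\le\bigl(2^{-d/3}+2^{-d/4}\bigr)\int u_i .
\end{align*}
Summing over $i$ proves Proposition~\ref{prop:locate}. \qed

\subsection{Step IV: Freezing the second point}

Let $\cJ$ be a collection on $Y^n$. For $y\in X^n$, the family $\cJ^y:=\{J_S(\cdot,y_S)\}_S$ is a collection on $X^n$, and its arity is at most that of $\cJ$. Define
\[
\rho(\omega):=\Pr_z\bigl[f_\omega(z)\ne f_\omega(z\oplus1_{J_\cJ(\omega)^c})\bigr].
\]

\begin{lemma}\label{lem:freeze}
Suppose that $\cJ$ is symmetric and $w(\cJ)\le W$, where $W>0$. For every $\gamma>0$ there is $y\in X^n$ with
\[
\|f-f^{\cJ^y,y}\|_1+\gamma\,\frac{w(\cJ^y)}W\le\int\rho+\gamma .
\]
\end{lemma}

\begin{proof}
For $\omega=(x,y)$ we have $f(x)=f_\omega(0)$ and $f^{\cJ^y,y}(x)=f_\omega(1_{J_\cJ(\omega)^c})$. Fix $z$ and substitute $\sigma_z(\omega)$ for $\omega$. This preserves both the measure and the set $J_\cJ(\omega)$. So by \eqref{eq:swap},
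\[
\int\|f-f^{\cJ^y,y}\|_1\,dy=\Pr_\omega\bigl[f_\omega(z)\ne f_\omega(z\oplus1_{J_\cJ(\omega)^c})\bigr].
\]
Averaging over $z$ shows that this equals $\int\rho$. Also $\int w(\cJ^y)\,dy=w(\cJ)\le W$. Thus the inequality in the lemma holds on average over $y$, and hence for some $y$.
\end{proof}

\section{Small total influence: Proof of Theorem~\ref{thm:inf}}

If $I_f\le\epsilon$, let all $J_S$ vanish. Then $f^{\cJ,y}$ is the constant $f(y)$, and its average distance from $f$ is $2\,\mathrm{Var}(f)\le\epsilon$. So we may assume that $I_f>\epsilon$. The constants in the proof are
\[
t:=I_f/\epsilon>1,\qquad k:=\lceil4t\rceil,\qquad d:=20k,\qquad\eta:=0 .
\]
Note that $5\le k\le5t$. Since $\eta=0$, we have $u_i(\omega)=\|\Delta_if_\omega\|_2^2$, and $K=I_f$ by \eqref{eq:avgInf}. Let $\cJ$ be given by Proposition~\ref{prop:locate}.

\subsection{Step I: Friedgut's argument}

Fix $\omega$, and write $\phi:=f_\omega$ and $J:=J_\cJ(\omega)$. Flipping the variables outside $J$ does not change $\chi_S$ for $S\subseteq J$. Hence
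\[
\rho(\omega)\le4\sum_{S\not\subseteq J}\widehat\phi(S)^2\le4\sum_{|S|>k}\widehat\phi(S)^2+\sum_{i\notin J}\|(\Delta_i\phi)^{\le k}\|_2^2 .
\]
The first term is at most $k^{-1}\sum_iu_i$.

For the second term we argue as in~\cite{KKL,Fri98}. Bonami's inequality states that $\|\psi^{\le k}\|_2^2\le3^k\|\psi\|_{4/3}^2$ for every real function $\psi$ on the uniform cube~\cite[Chapter 9]{OD}. Since $\Delta_i\phi$ takes values in $\{-1,0,1\}$, we have $\|\Delta_i\phi\|_{4/3}^2=u_i^{3/2}$. Therefore
\[
\rho(\omega)\le\frac1k\sum_iu_i(\omega)+3^k\sum_{i\notin J}u_i(\omega)^{3/2}.
\]

\subsection{Step II: Finishing the proof}

By Cauchy--Schwarz and Proposition~\ref{prop:locate},
\[
\int\sum_{i\notin J_\cJ}u_i^{3/2}\le I_f^{1/2}\bigl(2^{1-d/4}I_f\bigr)^{1/2}=\sqrt2\cdot2^{-5k/2}I_f .
\]
For $k\ge5$ we have $\sqrt2\cdot3^k2^{-5k/2}\le1/k$. Thus $\int\rho\le2I_f/k\le\epsilon/2$.

Apply Lemma~\ref{lem:freeze} with $W=2^{460k}I_f$ and $\gamma=\epsilon/2$. It gives a point $y$ with $\|f-f^{\cJ^y,y}\|_1\le\epsilon$ and
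\[
w(\cJ^y)\le2W\le2^{2301t}I_f\le I_f\,e^{2000t}.
\]
The arity is at most $20k+1\le101t$. \qed

\section{The general case: Proof of Theorem~\ref{thm:main}}

Now the influences of $f_\omega$ may be large, so we take $\eta>0$. The constants are
\[
r:=M/\epsilon\ge2,\qquad d:=\lceil60\log_2r\rceil\le61\log_2r,\qquad\eta:=\frac1{3M}.
\]
For $s\ge1$ we have $s(1-\eta)^{s-1}\le\sum_{j<s}(1-\eta)^j\le1/\eta$. Hence $\sum_iu_i(\omega)\le4\eta^{-1}\mathrm{Var}(f_\omega)\le3M$, and so $K\le3M$. Let $\cJ$ be given by Proposition~\ref{prop:locate}. This collection is defined without reference to the juntas that approximate the functions $f_\omega$.

\subsection{Step I: Comparison with the best junta}

Fix $\omega$, and write $\phi:=f_\omega$ and $J:=J_\cJ(\omega)$. For $B\subseteq[n]$, let
\[
\phi_B:=\sum_{S\subseteq B}\widehat\phi(S)\chi_S=\Ex[\phi\mid z_B],\qquad D_B:=\Ex_z\min\{\phi_B,1-\phi_B\}.
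\]
Then $D_B$ is the distance from $\phi$ to the nearest Boolean function of the coordinates in $B$. Choose $A$ with $|A|\le M$ so that $D_A$ is minimal.

Every nonempty $S\subseteq A$ has $(1-\eta)^{|S|-1}\ge1-\eta M=\frac23$. By \eqref{eq:u} and Cauchy--Schwarz,
\[
\|\phi_A-\phi_{A\cap J}\|_2^2\le\sum_{i\in A\setminus J}\ \sum_{S:\,i\in S\subseteq A}\widehat\phi(S)^2\le\sum_{i\in A\setminus J}u_i\le\Bigl(M\sum_{i\notin J}u_i^2\Bigr)^{1/2}.
\]
The map $s\mapsto\min\{s,1-s\}$ is $1$-Lipschitz, so $D_{A\cap J}\le D_A+\|\phi_A-\phi_{A\cap J}\|_2$. A function of the coordinates in $A\cap J$ takes the same value at $z$ and at $z\oplus1_{J^c}$, and both of these points are uniformly distributed. Hence
\[
\rho(\omega)\le2D_{A\cap J}\le2D_A+2\Bigl(M\sum_{i\notin J}u_i^2\Bigr)^{1/4}.
\]

\subsection{Step II: Finishing the proof}

The average of $D_A$ over $\omega$ is $\delta_M(f)$. Jensen's inequality and Proposition~\ref{prop:locate} give
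\[
\int\rho\le2\delta_M(f)+2\bigl(6M^22^{-d/4}\bigr)^{1/4}.
\]
Since $2^{-d/4}\le r^{-15}\le2^{-11}r^{-4}$, we have $6M^22^{-d/4}\le\epsilon^4/256$. Thus $\int\rho\le2\delta_M(f)+\epsilon/2$.

Apply Lemma~\ref{lem:freeze} with $W=3Mr^{1403}\ge2^{23d}K$ and $\gamma=\epsilon/2$. It gives a point $y$ with
\[
\|f-f^{\cJ^y,y}\|_1\le2\delta_M(f)+\epsilon .
\]
Since $2\delta_M(f)+\epsilon\le\frac32$, the same point satisfies $w(\cJ^y)\le3W/\epsilon=9r^{1404}\le r^{1500}$. The arity is at most $d+1\le62\log_2r$. \qed

\section{Concluding remarks}

\begin{itemize}
\item The collection on $Y^n$ inherits every invariance of $f$ under permutations of the coordinates, but fixing $y$ may destroy this. We do not know whether, for a graph property $f$, the approximating function in Theorem~\ref{thm:inf} can be chosen to be a graph property with the same bound.

\item Proposition~\ref{prop:direct} and Theorem~\ref{thm:main} characterize approximability in terms of the weight. We have no such characterization in terms of the smaller quantity $\int|J_\cJ|$. In particular, Proposition~\ref{prop:lower} uses a very small $p$, and we do not know the best bound on $\int|J_\cJ|$ in terms of $I_f$ on the uniform cube.

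\item We have not tried to optimize the constants $1500$ and $2000$.
\end{itemize}

\end{document}
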